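\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fan}{F^{\mathrm{an}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Simultaneous Binary Collisions in the $n$-Body Problem]{On the $C^{8/3}$-Regularisation of Simultaneous Binary Collisions in the $n$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simultaneous binary collisions are studied in the Newtonian $n$-body problem in $\R^d$. For four bodies on a line or in a plane, block regularisation of this singularity is known to be exactly $C^{8/3}$. The same is proved here for every $n$, every $d$, all masses and any number of colliding pairs. The proof approximates the passage through collision by continuing solutions along contours in complex time. It gives the leading singular term in closed form, as an exchange of energy driven by the quadrupole--quadrupole interaction of the binaries. This determines the pointwise H\"older exponent of the block map at every collision orbit. The exponent is $8/3$ unless all the quadrupole couplings vanish, in which case it is $11/3$.
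\end{abstract}

\maketitle

\section{Introduction}

A collision of two bodies is the mildest singularity of the $n$-body problem. After the changes of variables of Sundman \cite{Sundman} and Levi-Civita \cite{LeviCivita}, solutions run through it and depend analytically on their initial conditions. Triple collision in general admits no continuous extension of the flow \cite{McGehee}. The collision of several disjoint pairs at one instant lies between these extremes: the flow can be extended, but with only finitely many derivatives. This paper finds the number of derivatives in all cases.

Let $q_1,\dots,q_n\in\R^d$, $d\geq1$, be the positions of bodies with masses $m_i>0$, moving under the force function $\sum_{i<k}m_im_k/|q_i-q_k|$. A solution has a \emph{simultaneous binary collision} at $t=0$ if $q(t)\to q^*$ as $t\to0^-$ and, after relabelling, the only coincidences in $q^*$ are
\[ q^*_{2j-1}=q^*_{2j},\qquad j=1,\dots,\ell, \]
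where $\ell\geq2$. Such a solution is a \emph{collision orbit}, and its time reverse is an \emph{ejection orbit}. Isolated binary collisions are always understood to be continued in the classical way.

We use block regularisation in the sense of Conley and Easton \cite{ConleyEaston,Easton}, in the formulation by transverse sections adopted in \cite{DDcollinear}. For non-integer $\alpha$, the symbol $C^\alpha$ denotes the H\"older class, so that $C^{8/3}=C^{2,2/3}$.

\begin{definition}
A simultaneous binary collision is \emph{$C^\alpha$-regularisable} if there are analytic sections $\Sigma_{\rm in}$, transverse to the collision orbit, and $\Sigma_{\rm out}$, transverse to an ejection orbit, with the following property. The transition $\Sigma_{\rm in}\to\Sigma_{\rm out}$ along nearby orbits without simultaneous collision extends to a $C^\alpha$ map $\pib$ near the collision orbit. The map $\pib$ is the \emph{block map}.

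A map $f$ has \emph{exponent $\alpha$ at $p_0$} if $f-P=O(|p-p_0|^\alpha)$ for some polynomial $P$, while $f-P=o(|p-p_0|^\alpha)$ for none.
\end{definition}

Mart\'inez and Sim\'o \cite{MS99} conjectured, on numerical evidence, that the optimal class in the planar $4$-body problem is $C^{8/3}$. The following is known.

\begin{thm}[Mart\'inez and Sim\'o \cite{MS00}, Duignan and Dullin \cite{DDcollinear,DDplanar}]\label{thm:known}
The set of simultaneous binary collisions is exactly $C^{8/3}$-regularisable in the collinear and in the planar $4$-body problem.
\end{thm}

The collinear case, together with the trapezoidal, bi-isosceles and tetrahedral sub-problems, was treated in \cite{MS00} by an iteration in which the delay between the two collisions is the small parameter. Duignan and Dullin \cite{DDcollinear} gave a geometric proof of the collinear case using blow-up, normal forms and Dulac maps. They also showed that the loss of smoothness comes from the first term of the potential that couples the two binaries, as had been suggested in \cite{MS99}. They then extended their method to the plane \cite{DDplanar}. For general $n$, the results we know of give a continuous block map \cite{SimoLacomba,ElBialy96}, and a $C^1$ block map on the line \cite{ElBialy93}. The case $n>4$ is listed as open in \cite{DDcollinear}, and Yu \cite{Yu} asks for better regularity in space, in connection with action-minimising solutions.

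Here the restrictions on $n$, $d$ and $\ell$ are all removed. Along a collision orbit, the $j$th pair collides at a point $x_j$ and along a limiting unit vector $e_j$. Define the \emph{quadrupole couplings}
\begin{equation}\label{eq:b}
b_{jk}=(e_j\cdot\nabla)^2(e_k\cdot\nabla)^2\frac1{|y|}\,\bigg|_{y=x_j-x_k},\qquad j\neq k .
\end{equation}
The main result, Theorem \ref{thm:main}, states that for every simultaneous binary collision:
\begin{itemize}
\item the block map is $C^{8/3}$, and it is not $C^\alpha$ for any $\alpha>8/3$ in any neighbourhood of the collision orbit;
\item its exponent at the collision orbit is $8/3$ if some $b_{jk}\neq0$, and $11/3$ otherwise.
\end{itemize}
The proof does not use Theorem \ref{thm:known}, and it needs no normal forms or computer algebra. The main new difficulty for $\ell\geq3$ is that the collision times can cluster on several nested scales.

Section \ref{sec:coordinates} describes each binary by its Kepler elements. The use of the intrinsic energies as coordinates goes back to ElBialy \cite{ElBialy90}, and a regularising chart made of energy, pericentre time, pericentre direction and angular momentum appears in Knauf \cite{Knauf}. In Section \ref{sec:C0} these coordinates give a short proof that the block map exists and is Lipschitz.

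Section \ref{sec:Ck} contains the main argument. At each scale $\eps$ the flow is approximated, with error $O(\eps^{8/3})$, by a map that is holomorphic on a ball of radius comparable to $\eps$. Deducing H\"older regularity from such approximations is Bernstein's idea, familiar from KAM theory \cite{Zehnder}. A closer look at the error then gives the singular term and the exact exponents.

\section{Coordinates Near Simultaneous Binary Collision}\label{sec:coordinates}

\subsection{Difference Vectors}
Put $\mu_j=m_{2j-1}+m_{2j}$ and $I_j=m_{2j-1}m_{2j}\mu_j^{-1/3}$. Define $Q_j$ by $q_{2j}-q_{2j-1}=\mu_j^{1/3}Q_j$, and let $x_j$ be the centre of mass of the pair. Let $x$ collect $x_1,\dots,x_\ell$ and the positions of the remaining bodies, and let $\mathsf m$ be the corresponding mass matrix. Newton's equations become
\begin{equation}\label{eq:newton}
\ddot Q_j=-\frac{Q_j}{|Q_j|^3}+I_j^{-1}\nabla_{Q_j}K,\qquad \mathsf m\ddot x=\nabla_xK .
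\end{equation}
Here $K(Q,x)$ is the force function without the $\ell$ terms internal to the pairs. It is analytic near the collision configuration.

For any analytic function $\varphi$,
\[ m_{2j-1}\varphi(q_{2j-1})+m_{2j}\varphi(q_{2j})=\mu_j\varphi(x_j)+\tfrac12I_j(Q_j\cdot\nabla)^2\varphi(x_j)+O(|Q_j|^3). \]
There is no linear term, and each term of $K$ involves at most two binaries. Hence
\begin{equation}\label{eq:K}
K=K_0(x)+\sum_jK_j(Q_j,x)+\sum_{j<k}K_{jk}(Q_j,Q_k,x),
\end{equation}
with $K_j=O(|Q_j|^2)$ and $K_{jk}=O(|Q_j|^2|Q_k|^2)$. The lowest order part of $K_{jk}=K_{kj}$ is
\begin{equation}\label{eq:Kjk}
\tfrac14I_jI_k\,(Q_j\cdot\nabla)^2(Q_k\cdot\nabla)^2\frac1{|y|}\,\bigg|_{y=x_j-x_k}.
\end{equation}

\subsection{Kepler Elements of the Binaries}
Consider one binary and drop its index. With $v=\dot Q$, the Kepler problem $\ddot Q=-Q/|Q|^3$ has the integrals
\[ h=\tfrac12|v|^2-|Q|^{-1},\qquad L=Q\wedge v,\qquad A=(|v|^2-|Q|^{-1})Q-(Q\cdot v)v, \]
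and $|A|^2=1+2h|L|^2$. Fix $h^*\in\R$ and a unit vector $e^*$. Let $\theta\in\R^{d-1}$ be analytic coordinates for unit vectors $e$, centred at $e^*$. Complete $e(\theta)$ to an analytic orthonormal frame $e,\nu_1,\dots,\nu_{d-1}$, and put $W=\sum w_a\nu_a$ for $w\in\R^{d-1}$. When $d=1$ the variables $\theta$ and $w$ are absent. For complex vectors, the dot is the bilinear product and $|\cdot|$ is the Hermitian norm.

Let
\[ G_k=\sum_{i\geq0}\frac{(2h)^is^{2i+k}}{(2i+k)!},\qquad E=\sqrt{1+2h\,w\cdot w},\qquad r_0=\frac{w\cdot w}{1+E}. \]
The Kepler orbit with energy $h$, with $A=Ee$ and $L=e\wedge W$, and with pericentre time $\tau$ is given by the classical formulae \cite{StiefelScheifele}
\begin{equation}\label{eq:kepler}
Q=(r_0-G_2)e+G_1W,\qquad t-\tau=U:=r_0s+EG_3 .
\end{equation}
Moreover $|Q|=R:=\partial_sU=r_0+EG_2$, $v=\partial_sQ/R$ and $Q\cdot v=EG_1$. We call $\xi=(\tau,h,\theta,w)$ the \emph{elements} and $s$ the \emph{anomaly}. Set
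\[ \rho=|s|+|w|, \]
so that collision is $\rho=0$. A holomorphic function has \emph{order $k$} if it is $O(\rho^k)$ for complex arguments. Thus $Q$ has order $2$, $\partial_sQ$ has order $1$, and
\begin{equation}\label{eq:UR}
U=\tfrac16s^3+\tfrac12s\,w\cdot w+O(\rho^5),\qquad R=\tfrac12(s^2+w\cdot w)+O(\rho^4).
\end{equation}
For small $\rho>0$, the variables $h,\theta,w,s$ are recovered analytically from $h$, $A$, $L$ and $Q\cdot v$. So at each fixed $t$ the elements are analytic coordinates away from collision.

\begin{lemma}\label{lem:gauss}
If $\ddot Q=-Q/|Q|^3+f$, then
\[ \dot\xi=\frac{\mathsf Bf}{R},\qquad \dot s=\frac{1+\beta f}{R}, \]
where the matrix $\mathsf B$ and the row $\beta$ are holomorphic in $(s,h,\theta,w)$. The $\tau,h,\theta,w$ rows of $\mathsf B$ have orders $6,1,3,4$ respectively, and $\beta$ has order $4$.
\end{lemma}
\begin{proof}
Let $\mathsf D=R\,f\cdot\partial_v$ and $Q_s=\partial_sQ=Rv$. Then $R\dot\xi=\mathsf D\xi$ and $R\dot s=1+\mathsf Ds$. The quantities
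\begin{gather*}
\mathsf Dh=Q_s\cdot f,\qquad \mathsf DA=2(Q_s\cdot f)Q-(Q\cdot f)Q_s-(Q\cdot Q_s)f,\\
\mathsf DL=R\,Q\wedge f,\qquad \mathsf D(Q\cdot v)=R\,Q\cdot f
\end{gather*}
have holomorphic coefficients of orders $1,3,4,4$. Since $A=Ee$ with $E$ near $1$, both $\mathsf DE$ and $\mathsf D\theta$ have order $3$. Since $w_a=\langle L,e\wedge\nu_a\rangle$ and $L$ has order $1$, $\mathsf Dw$ has order $4$. Next,
\[ EG_0\,\mathsf Ds=\mathsf D(Q\cdot v)-G_1\mathsf DE-E\,\partial_hG_1\,\mathsf Dh \]
has order $4$. Finally $\mathsf D\tau=-R\,\mathsf Ds-\partial_hU\,\mathsf Dh-\partial_wU\cdot\mathsf Dw$ has order $6$, because $\partial_hU$ has order $5$ and $\partial_wU$ has order $2$.
\end{proof}

To regard $s$ as a function of $(t,\xi)$ we must solve Kepler's equation $U=t-\tau$. Two kinds of branch are needed.

\begin{lemma}\label{lem:branch}
There is $c>0$ such that the following holds for $(t,\xi)$ near $t=0$, $\xi=(0,h^*,0,0)$.
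\begin{enumerate}[(a)]
\item For real $(t,\xi)$ there is a unique small real solution $s$, and it is continuous. If $\rho>0$ at a real point, this solution extends holomorphically to the complex ball of radius $c\rho^3$ about the point. On this ball $\rho$ is comparable to its value at the centre.
\item If $\sigma^3=6(t-\tau)\neq0$ and $|w|^3\leq c|t-\tau|$, there is a unique solution with $|s-\sigma|<|\sigma|/10$. It is holomorphic in $(\sigma,h,w)$, and it is real for real data.
\end{enumerate}
In both cases $\rho^3\asymp|t-\tau|+|w|^3$ and $|R|\asymp\rho^2$.
\end{lemma}
\begin{proof}
For real data $U$ is strictly increasing in $s$, which gives the first assertion. Now put $(s,w,t-\tau)=(\lambda\tilde s,\lambda\tilde w,\lambda^3\tilde u)$, where $\lambda$ is the central value of $\rho$ in (a) and $\lambda=|\sigma|$ in (b). By \eqref{eq:UR} the equation becomes
\[ \tfrac16\tilde s^3+\tfrac12\tilde s\,\tilde w\cdot\tilde w+O(\lambda^2)=\tilde u . \]
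In (a) the $\tilde s$-derivative at the centre is at least $\frac14-O(\lambda^2)$. In (b) the equation is a small perturbation of $\tilde s^3=6\tilde u$, with $|6\tilde u|=1$. Rouch\'e's theorem and the implicit function theorem therefore apply with uniform constants.
\end{proof}

On these branches $\partial_\tau s=-1/R$, $\partial_ws=-\partial_wU/R$ and $\partial_hs=-\partial_hU/R$. The chain rule gives the following \emph{differentiation rule}. If $\phi$ has order $k$, then $\phi/R^i=O(\rho^{k-2i})$. Each derivative in $\tau$ worsens this bound by at most $\rho^{-3}$, each derivative in $w$ worsens it by at most $\rho^{-1}$, and derivatives in the other variables leave it valid.

\subsection{The Equations of Motion}

\begin{proposition}\label{prop:limits}
Along a collision orbit, $(x,\dot x)$ has a limit $\eta^*$. For each binary, $h_j\to h_j^*\in\R$, $A_j\to e_j^*$ with $|e_j^*|=1$, and $s_j,w_j,\tau_j\to0$.
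\end{proposition}
\begin{proof}
By \eqref{eq:K}, $\ddot x$ is bounded and the perturbing force on each binary satisfies $|f|\leq C|Q|$. Since $|Q|^2|v|^2=2|Q|+2h|Q|^2$, we have $|\dot h|=|v\cdot f|\leq C(1+|h|)$. So $h$ is bounded and converges, and $|Q||v|\to0$. Hence $L\to0$ and $|A|\to1$. Also $|\dot A|\leq4|Q||v||f|$ is bounded, so $A$ converges. Finally, $R=r_0+EG_2\to0$ shows that the anomaly measured from the nearest pericentre tends to $0$. Then so does $\tau=t-U$.
\end{proof}

Fix a collision orbit, and centre the elements $\xi_j$ of each binary at $h_j^*,e_j^*$. Let $\Phi_t$ be the analytic flow of $\mathsf m\ddot x=\nabla K_0$, and define $\eta$ by $(x,\dot x)=\Phi_t(\eta)$. Put $z=(\xi_1,\dots,\xi_\ell,\eta)\in\R^{2dn}$, and let $z^*$ be its limit at the collision. By Lemma \ref{lem:gauss} and variation of constants, \eqref{eq:newton} takes the form
\begin{equation}\label{eq:X}
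\dot z=X(t,z)=\sum_jX_j+\sum_{j\neq k}X_{jk}.
\end{equation}
Here $X_j$ is the contribution of $K_j$. The term $X_{jk}$ consists of the contribution of $K_{jk}$ to $\dot\xi_j$ and half of its contribution to $\dot\eta$. Both have only $\xi_j$ and $\eta$ components.

We can write $X_j=\phi_j/R_j$ and $X_{jk}=\phi_{jk}/R_j$. The function $\phi_j$ is holomorphic in $(t,\eta,s_j,\xi_j)$, and $\phi_{jk}$ is holomorphic in these variables and $(s_k,\xi_k)$. The components of $\phi_j$ are $O(\rho_j^{i+2})$ and those of $\phi_{jk}$ are $O(\rho_j^{i+2}\rho_k^4)$, with $i$ as in the table below. On the branches of Lemma \ref{lem:branch} this gives
\begin{equation}\label{eq:orders}
X_j=O(\rho_j^{\,i}),\qquad X_{jk}=O(\rho_j^{\,i}\rho_k^4),\qquad
\begin{array}{c|ccccc}\text{component}&\tau_j&h_j&\theta_j&w_j&\eta\\\hline i&6&1&3&4&4\end{array}\;.
\end{equation}
In particular $X$ is continuous on the real domain, collisions included. By the differentiation rule, all first $z$-derivatives of $X_j$ and $X_{jk}$ are bounded, with one exception: the $\tau_j$-derivative of the $h_j$ component is $O(\rho_j^{-2})$.

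\section{$C^0$-Regularity of the Block Map}\label{sec:C0}

From now on we work in the region $|t|\leq T$, $|z-z^*|\leq T$, with $T$ small. There $\rho_j=O(T^{1/3})$ and $X=O(T^{1/3})$. Constants do not depend on $T$ unless this is stated. The unbounded derivatives of $X$ turn out to be integrable in time.

\begin{lemma}\label{lem:lip}
Let $z,z'$ be real $C^1$ curves over an interval $J$, with $|\dot\tau_j|,|\dot\tau_j'|\leq\frac12$ for all $j$. Then, for almost every $t$,
\begin{equation}\label{eq:lip}
X(t,z)-X(t,z')=\mathsf A(t)(z-z'),\qquad\text{where}\quad\int_J\|\mathsf A\|\,|dt|\leq C|J|^{1/3}.
\end{equation}
All entries of $\mathsf A$ other than the $(h_j,\tau_j)$ entries are bounded. The same holds for any partial sum of the terms in \eqref{eq:X}.
\end{lemma}
\begin{proof}
Let $z_\lambda=\lambda z+(1-\lambda)z'$ and $\mathsf A=\int_0^1D_zX(t,z_\lambda)\,d\lambda$. Along $z_\lambda$, the function $u_j=t-\tau_j$ has $\dot u_j\geq\frac12$, and $\rho_j^{-2}\leq C|u_j|^{-2/3}$. Hence $\int_J\rho_j^{-2}dt\leq C|J|^{1/3}$ uniformly in $\lambda$, and Fubini's theorem gives the bound. For all but finitely many $t$, each $u_j$ vanishes for at most one $\lambda$. Then $X(t,z_\lambda)$ is absolutely continuous in $\lambda$, which gives the identity.
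\end{proof}

Continuity of the block map is known \cite{SimoLacomba,ElBialy96}. We need it in the following form.

\begin{thm}\label{thm:C0}
Every real initial condition with $|t_0|\leq T$ and $|z(t_0)-z^*|\leq T/10$ determines a unique solution of \eqref{eq:X} on $[-T,T]$. Any two such solutions satisfy
\begin{equation}\label{eq:prop}
z(t)-z'(t)=\big(\Id+O(T^{1/3})\big)\big(z(t_0)-z'(t_0)\big).
\end{equation}
The simultaneous binary collision is $C^0$-regularisable, with a Lipschitz block map.
\end{thm}
\begin{proof}
Solutions exist by Peano's theorem, and they move by $O(T^{4/3})$. Uniqueness and \eqref{eq:prop} follow from Lemma \ref{lem:lip} and Gronwall's inequality. Define the \emph{passage map}
\[ F:z(-T)\mapsto z(T)\qquad\text{on}\quad\mathcal U=\{|p-z^*|<T/20\}. \]
At $t=\pm T$ we have $|t-\tau_j|\geq T/2$, so $z$ is an analytic chart on the collision-free phase space. The collision orbit starts at a point $p^*\in\mathcal U$, and it continues for $t>0$ as an ejection orbit.

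Away from collisions, \eqref{eq:X} is Newton's equation. Near a point where only $\rho_j$ vanishes, Lemma \ref{lem:gauss} shows that \eqref{eq:X} is analytic when $s_j$ is the independent variable. So isolated binary collisions are continued in the classical way. The set of $(t,z)$ with $\rho_j=\rho_k=0$ has dimension $2dn+1-2d<2dn$, and $(t,z)\mapsto z(-T)$ is Lipschitz. Hence the orbits with a simultaneous collision form a null set.

Let $\Pi_{\rm in}$ and $\Pi_{\rm out}$ be the projections along Newton's flow from neighbourhoods of $p^*$ and $F(p^*)$ onto the two sections. They are analytic submersions. The transition map is defined on a dense set, and its unique continuous extension is given by
\begin{equation}\label{eq:block}
\pib\circ\Pi_{\rm in}=\Pi_{\rm out}\circ F.\qedhere
\end{equation}
\end{proof}

\section{$C^{8/3}$-Regularity of the Block Map}\label{sec:Ck}

\subsection{Geometric Sketch of Proof}
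Near collision a binary is, to leading order, a function of $(t-\tau)^{1/3}$. One can therefore pass from before the collision to after it by making one and a half turns about $\tau$ in the complex $t$-plane. For a single binary, this detour has the same result as the real passage.

Suppose now that several binaries collide within time $\eps$ of each other, and make one detour of radius $\eps$ around all of them. The outcome is holomorphic in the initial data, since the detour stays away from the singularities. It differs from the real passage only through the interaction of these binaries. By \eqref{eq:orders}, the interaction has size $\eps^{1/3}\eps^{4/3}$ and acts for a time of order $\eps$. This suggests an error of order $\eps^{8/3}$, which we now establish at every scale.

\subsection{Contours in Complex Time}
We fix a small constant $\kappa$, then a large constant $M$, then a small $T$, and finally a small $\eps_*$. All scales satisfy $\eps\leq\eps_*$. None of these choices, and no constant below, depends on the reference orbit that we now introduce.

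Let $p_0\in\mathcal U$, and let $z^0(t)$ be the real solution starting at $p_0$. Let $t_j$ be the unique time at which $t=\tau_j^0(t)$, and put $\lambda_j=|w_j^0(t_j)|^3$. Since $\dot\tau_j$ and $\dot w_j$ are small, Lemma \ref{lem:branch} gives
\begin{equation}\label{eq:rho0}
\rho_j^3\asymp|t-t_j|+\lambda_j\qquad\text{along }z^0.
\end{equation}

Call $\eps$ \emph{admissible} if none of the numbers $\lambda_j$ and $|t_j-t_k|$ lies in $(\eps/M,M\eps)$. There are at most $\ell^2$ such numbers. So every interval $[\eps/\Theta,\eps]$, with $\Theta=M^{2\ell^2+1}$, contains an admissible scale.

Let $\eps$ be admissible. On the set of $j$ with $\lambda_j\leq\eps/M$, the relation $|t_j-t_k|\leq\eps/M$ is an equivalence relation. Its classes are the \emph{clusters}. For each cluster $S$, let $t_S$ be one of the $t_j$ with $j\in S$, and let $t_\pm=t_S\pm\eps$. The \emph{windows} $[t_-,t_+]$ are disjoint. The contour $\gamma_\eps$ is obtained from $[-T,T]$ by replacing each window with the \emph{loop}
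\[ t=t_S-\eps e^{i\varphi},\qquad0\leq\varphi\leq3\pi . \]
The \emph{tube} over $\gamma_\eps$ is the set of $(t,z)$ with $t\in\gamma_\eps$, $z$ complex and $|z-z^0(\re t)|\leq\kappa\eps$. We choose branches of the anomalies on the tube as follows.
\begin{itemize}
\item Over the real part of $\gamma_\eps$, \eqref{eq:rho0} gives $\rho_j^3\geq c\eps$ along $z^0$ for every $j$. As $\kappa$ is small, we can use Lemma \ref{lem:branch}(a).
\item Over the loop of $S$, let $k\notin S$. Then $|t_S-t_k|+\lambda_k\geq M\eps$. As $M$ is large, Lemma \ref{lem:branch}(a) extends the real anomaly $s_k$ holomorphically to
\[ \Omega_S=\{|t-t_S|\leq10\eps,\ |z-z^0(t_S)|\leq10\eps\}. \]
\item Over the loop of $S$, let $j\in S$. Whenever $|t-t_S|\leq\eps$ and $|z-z^0(\re t)|\leq\kappa\eps$, we have
\begin{equation}\label{eq:near}
|\tau_j-t_S|\leq\eps/10,\qquad|w_j|^3\leq2\eps/M .
\end{equation}
We use Lemma \ref{lem:branch}(b), with $\sigma_j$ the cube root of $6(t-\tau_j)$ nearest to $-(6\eps)^{1/3}e^{i\varphi/3}$.
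\end{itemize}
These branches agree at $t_\pm$, because there they all extend the real anomaly.

On the tube, $X$ is holomorphic, $X=O(T^{1/3})$, and $\rho_j^3\geq c(|\re t-t_j|+\eps)$. Consequently the conclusions of Lemma \ref{lem:lip} hold for any two curves in the tube over an arc $J$ of $\gamma_\eps$, where $|J|$ is the length of the arc. In particular, solutions in the tube satisfy \eqref{eq:prop}.

\begin{lemma}\label{lem:tube}
Let $a\leq\kappa/5$. A solution that is within $a\eps$ of $z^0(\re t)$ at some point of $\gamma_\eps$ continues to the end of $\gamma_\eps$, and it stays within $(a+CT^{1/3})\eps$ of $z^0(\re t)$.
\end{lemma}
\begin{proof}
On each real piece, apply \eqref{eq:prop} to the solution and $z^0$. On each of the at most $\ell$ loops, both the solution and $z^0(\re t)$ move by $O(T^{1/3}\eps)$. For small $T$ the solution therefore never leaves the tube.
\end{proof}

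We take $T$ so small that $CT^{1/3}\leq\kappa/10$. Integration along $\gamma_\eps$ then defines a bounded holomorphic map
\[ F_\eps:z(-T)\mapsto z(T)\qquad\text{on the complex ball}\quad B_\eps=\{|p-p_0|<\kappa\eps/10\}. \]

If $\eps'\leq\eps/M$ is also admissible, each window at scale $\eps'$ lies within $2\eps/M$ of the centre of a window at scale $\eps$. So $\gamma_{\eps'}$ and $\gamma_\eps$ coincide outside the windows at scale $\eps$.

\subsection{Passage Through a Cluster}
Fix a cluster $S$ at an admissible scale $\eps$. We consider solutions $z$ along a path $\Gamma$ from $t_-$ to $t_+$, of three kinds:
\begin{enumerate}[(1)]
\item $\Gamma$ is the loop, and $|z-z^0(\re t)|\leq\kappa\eps/2$;
\item $\Gamma$ is an arc of $\gamma_{\eps'}$ for an admissible $\eps'\in[\eps^{5/4},\eps/M]$, and $|z-z^0(\re t)|\leq\kappa\eps'/2$;
\item $\Gamma$ is the real segment, $z$ is real, and $|z-z^0(t)|\leq\kappa\eps/2$.
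\end{enumerate}

\begin{proposition}\label{prop:cluster}
If two solutions of these kinds agree at $t_-$, their values at $t_+$ differ by $O(\eps^{8/3})$.
\end{proposition}
\begin{proof}
We construct an approximate solution $\hat z$ whose final value does not depend on the path. In each case $\Gamma$ has length $O(\eps)$. Also $\rho_j=O(\eps^{1/3})$ for $j\in S$, by \eqref{eq:near}, and each $s_k$ with $k\notin S$ is the branch defined on $\Omega_S$.

\emph{Step 1: splitting the vector field.} Let $y$ collect $\eta$ and the $\xi_k$ with $k\notin S$. Write $X=Y_0+\sum_{j\in S}Y_j+Y_c$, where
\[ Y_j=X_j+\sum_{k\notin S}(X_{jk}+X_{kj}),\qquad Y_c=\sum_{j,k\in S,\ j\neq k}X_{jk}, \]
and $Y_0$ contains the remaining terms. By \eqref{eq:orders}:
\begin{itemize}
\item $Y_0$ depends only on $(t,y)$ and has only $y$ components;
\item $Y_j$ depends only on $(t,\xi_j,y)$, its $\xi_j$ components are $O(\eps^{1/3})$, its $y$ components are $O(\eps^{4/3})$, and its other components vanish;
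\item $Y_c=O(\eps^{5/3})$;
\item the $y$-derivatives of $Y_0$ and $Y_j$ are $O(\eps^{-2/3})$.
\end{itemize}

\emph{Step 2: the approximate solution.} Let $z^{[0]}$ and $z^{[j]}$, $j\in S$, be the solutions along $\Gamma$ of
\[ \dot z=Y_0\qquad\text{and}\qquad\dot z=Y_0+Y_j, \]
with initial value $z(t_-)$. The solution $z$ satisfies each of these equations up to $O(\eps^{1/3})$. By \eqref{eq:lip} and Gronwall's inequality, $z^{[0]}$ and $z^{[j]}$ stay within $O(\eps^{4/3})$ of $z$. Since $\eps^{4/3}\ll\eps^{5/4}$, in cases (1) and (2) they remain in the relevant tube. So they exist along all of $\Gamma$. Gronwall's inequality for the $y$ components gives $y^{[j]}-y^{[0]}=O(\eps^{7/3})$. Put
\[ \hat z=z^{[0]}+\sum_{j\in S}\big(z^{[j]}-z^{[0]}\big). \]
Then $\hat z$ has the same $\xi_j$ as $z^{[j]}$, and $\hat y$ is within $O(\eps^{7/3})$ of $y^{[0]}$ and of every $y^{[j]}$. Therefore
\[ \dot{\hat z}=Y_0(t,\hat z)+\sum_{j\in S}Y_j(t,\hat z)+O(\eps^{-2/3}\eps^{7/3})=X(t,\hat z)+O(\eps^{5/3}). \]
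One more application of \eqref{eq:lip} yields
\begin{equation}\label{eq:zhat}
z-\hat z=O(\eps^{8/3})\qquad\text{along }\Gamma.
\end{equation}

\emph{Step 3: independence of the path.} The field $Y_0$ is holomorphic and $O(T^{1/3})$ on $\Omega_S$. So $z^{[0]}$ is the restriction of a single holomorphic function on the disc $|t-t_S|\leq10\eps$, and $z^{[0]}(t_+)$ does not depend on $\Gamma$.

For $z^{[j]}$ we use Sundman's device and take $s=s_j$ as the independent variable. By Lemma \ref{lem:gauss}, $\dot s=(1+\psi)/R_j$ with $\psi$ small and holomorphic in $(t,s,z)$. Hence
\begin{equation}\label{eq:sundman}
\frac{dz}{ds}=\frac{R_j\,(Y_0+Y_j)}{1+\psi},\qquad t=\tau_j+U(s,\xi_j).
\end{equation}
On the set $|s|\leq3\eps^{1/3}$, $|z-z^0(t_S)|\leq\eps$, formula \eqref{eq:UR} gives $|t-t_S|\leq7\eps$. The right side of \eqref{eq:sundman} is therefore holomorphic there, and it is $O(T^{1/3}\eps^{2/3})$. So \eqref{eq:sundman} has a holomorphic solution $Z(s)$ on the whole disc $|s|\leq3\eps^{1/3}$, taking the value $z(t_-)$ at the initial anomaly. Let $\mathsf t(s)$ be the corresponding time. Neither $Z$ nor $\mathsf t$ depends on $\Gamma$.

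By \eqref{eq:UR} and \eqref{eq:near}, the anomaly $s_j$ of $z^{[j]}$ stays in this disc along $\Gamma$. Uniqueness for \eqref{eq:sundman} gives $z^{[j]}=Z(s_j)$ and $t=\mathsf t(s_j)$ along $\Gamma$. In case (3) there may be one instant of collision, and these identities pass through it by continuity.

By Lemma \ref{lem:branch}(b) and \eqref{eq:near}, the final anomaly lies in the disc
\[ |s-(6\eps)^{1/3}|\leq\tfrac15(6\eps)^{1/3}. \]
On this disc $\mathsf t'=R_j/(1+\psi)$ is close to $s^2/2$ and has positive real part, so $\mathsf t$ is injective. The equation $\mathsf t(s)=t_+$ thus determines the final anomaly. Hence $z^{[j]}(t_+)$, and with it $\hat z(t_+)$, does not depend on $\Gamma$. The proposition follows from \eqref{eq:zhat}.
\end{proof}

\subsection{The Block Map is $C^{8/3}$}

\begin{lemma}\label{lem:approx}
Let $\eps$ be admissible. Then $|F-F_\eps|\leq C\eps^{8/3}$ at the real points of $B_\eps$. If $\eps'\in[\eps^{5/4},\eps/M]$ is also admissible, then $|F_{\eps'}-F_\eps|\leq C\eps^{8/3}$ on $B_{\eps'}$.
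\end{lemma}
\begin{proof}
Let $z$ be the solution along $\gamma_\eps$. Let $z'$ be the solution with the same initial value along $[-T,T]$, or along $\gamma_{\eps'}$. Both stay within $\kappa\eps/5$ of $z^0(\re t)$, and in the second case $z'$ stays within $\kappa\eps'/5$. Between the windows, $|z-z'|$ at most doubles, by \eqref{eq:prop}. At a window, let $z''$ be the solution along the loop that starts at $z'(t_-)$. Then $z'(t_+)-z''(t_+)=O(\eps^{8/3})$ by Proposition \ref{prop:cluster}, and
\[ |z''(t_+)-z(t_+)|\leq2|z'(t_-)-z(t_-)| \]
by \eqref{eq:prop}. There are at most $\ell$ windows.
\end{proof}

From here on, constants may also depend on $\kappa$, $M$, $T$ and $\eps_*$.

\begin{thm}\label{thm:upper}
The passage map $F$ is of class $C^{8/3}$ on $\mathcal U$.
\end{thm}
\begin{proof}
Fix $p_0$. Choose admissible scales with $\eps_0\in[\eps_*/\Theta,\eps_*]$ and $\eps_{i+1}\in[\eps_i/(M\Theta),\eps_i/M]$. As $\eps_*$ is small, $\eps_{i+1}\geq\eps_i^{5/4}$. Put $f_0=F_{\eps_0}$ and $f_i=F_{\eps_i}-F_{\eps_{i-1}}$. By Lemma \ref{lem:approx}, $f_i$ is holomorphic and $O(\eps_i^{8/3})$ on $B_{\eps_i}$.

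Let $P_i$ be the Taylor polynomial of degree $2$ of $f_i$ at $p_0$. By Cauchy's estimates its coefficients of degree $k$ are $O(\eps_i^{8/3-k})$, so $P=\sum P_i$ converges. Let $p$ be real, let $r=|p-p_0|$, and suppose that $\kappa\eps_{m+1}/20<r\leq\kappa\eps_m/20$. Then
\begin{align*}
|F(p)-P(p)|&\leq|F(p)-F_{\eps_m}(p)|+\sum_{i\leq m}|f_i(p)-P_i(p)|+\sum_{i>m}|P_i(p)|\\
&\leq C\eps_m^{8/3}+Cr^3\sum_{i\leq m}\eps_i^{-1/3}+Cr^2\sum_{i>m}\eps_i^{2/3}\leq Cr^{8/3}.
\end{align*}
Taking real parts, we obtain for each $p_0$ a real quadratic polynomial $P_{p_0}$ with $|F-P_{p_0}|\leq C|p-p_0|^{8/3}$. The constant, and the radius on which this holds, do not depend on $p_0$.

We conclude by Campanato's argument \cite{Campanato}. If $|p_1-p_0|=r$ is small, then $|P_{p_0}-P_{p_1}|\leq Cr^{8/3}$ on the ball of radius $r$ about $p_1$. Norms on quadratic polynomials are equivalent, so after rescaling
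\[ |D^kP_{p_0}(p_1)-D^kP_{p_1}(p_1)|\leq Cr^{8/3-k},\qquad k=0,1,2. \]
This says that $F$ is twice differentiable, that $D^kF(p)=D^kP_p(p)$, and that $D^2F$ is $\frac23$-H\"older.
\end{proof}

\subsection{Asymptotic Expansion of the Block Map}
For the collision orbit itself, $t_j=\lambda_j=0$ for all $j$. Every scale is then admissible, and there is one cluster $S=\{1,\dots,\ell\}$, with $t_S=0$. Let $\Fan$ be the map $F_{\eps_*}$ for this orbit. It is holomorphic near $p^*$.

Label each nearby real solution by its elements $\zeta=z(0)$, and write $p=z(-T)$. By \eqref{eq:prop}, $|p-p^*|\asymp|\zeta-z^*|$. Let $\zeta^0$ be obtained from $\zeta$ by setting all $\tau_j$ and $w_j$ to zero, and put $\delta=|\zeta-\zeta^0|$. Define $b_{jk}(\zeta)$ by \eqref{eq:b}, using the directions $e(\theta_j)$ and the centres $x_j$ given by $\zeta$. Let $\Delta(\zeta)$ be the vector whose only non-zero components are
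\begin{equation}\label{eq:Delta}
\Delta^{h_j}=c_0\sum_{k\neq j}I_k\,b_{jk}(\zeta)\,\sgn(\tau_k-\tau_j)\,|\tau_k-\tau_j|^{8/3},\qquad c_0=\tfrac38\,6^{5/3}\,\mathrm B\big(\tfrac43,\tfrac73\big),
\end{equation}
where $\mathrm B$ is the beta function.

\begin{proposition}\label{prop:expansion}
Uniformly for real $\zeta$ near $z^*$,
\[ F(p)-\Fan(p)=\mathsf M\big(\Delta(\zeta)+O(\delta^{11/3})\big), \]
where $\mathsf M$ is a matrix, depending on $\zeta$, with $\|\mathsf M-\Id\|\leq CT^{1/3}$ and $C$ independent of $T$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to one window.} Take as reference orbit the solution with $z^0(0)=\zeta^0$. It also has $t_j=\lambda_j=0$, so its contours and branches are those of the collision orbit. In particular $F_{\eps_*}(p)=\Fan(p)$.

Suppose that $\delta>0$, and put $\eps=20\delta/\kappa$. Then $p\in B_\eps$. The solution starting at $p$ continues analytically along each contour of the homotopy $\gamma_{\tilde\eps}$, $\eps\leq\tilde\eps\leq\eps_*$. By the monodromy theorem, $F_\eps(p)=\Fan(p)$. If $\delta=0$ this holds for every $\eps$, and Lemma \ref{lem:approx} gives $F(p)=\Fan(p)$.

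The real solution and the solution along $\gamma_\eps$ agree up to time $-\eps$. After time $\eps$ their difference obeys \eqref{eq:prop}, which produces $\mathsf M$. It remains to prove that
\begin{equation}\label{eq:goal}
z_{\rm real}(\eps)-z_{\rm loop}(\eps)=\Delta(\zeta)+O(\eps^{11/3}).
\end{equation}

\emph{Step 2: reduction to an integral.} Let $\Gamma$ be the segment or the loop, and use the notation of Proposition \ref{prop:cluster}. Now $y=\eta$, $Y_0=0$, $Y_j=X_j$ and $\partial_\eta X_j=O(\eps^{1/3})$. Hence
\[ \dot{\hat z}=\sum_jX_j(t,\hat z)+O(\eps^{1/3}\eps^{7/3}). \]
The difference $D=z-\hat z$ therefore satisfies
\[ \dot D=\mathsf AD+Y_c(t,\hat z)+O(\eps^{8/3}), \]
with $\mathsf A$ as in \eqref{eq:lip}. By \eqref{eq:zhat}, $D=O(\eps^{8/3})$. The $\tau$ rows of $\mathsf A$ are bounded and the $\tau$ components of $Y_c$ are $O(\eps^{10/3})$. So the $\tau$ components of $D$ are $O(\eps^{11/3})$. These are the only components that the unbounded entries of $\mathsf A$ multiply. It follows that $\int_\Gamma|\mathsf AD||dt|=O(\eps^{11/3})$.

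Next we freeze the elements in $Y_c$. By \eqref{eq:orders}, $\hat z-\zeta=O(\eps^{4/3})$, and the $\tau$ components of $\hat z-\zeta$ are $O(\eps^3)$. The $\tau$-derivatives of $Y_c$ are $O(\eps^{4/3}\sum_j\rho_j^{-2})$, and its other derivatives are $O(\eps^{4/3})$. As in Lemma \ref{lem:lip},
\[ \int_\Gamma|Y_c(t,\hat z)-Y_c(t,\zeta)|\,|dt|=O(\eps^{5/3}\eps^3)+O(\eps^{7/3}\eps^{4/3})=O(\eps^{11/3}). \]
Since $\hat z(\eps)$ is the same for both paths, we conclude that
\begin{equation}\label{eq:period}
z_{\rm real}(\eps)-z_{\rm loop}(\eps)=\sum_{j\neq k}\Big(\int_{\rm real}-\int_{\rm loop}\Big)X_{jk}(t,\zeta)\,dt+O(\eps^{11/3}).
\end{equation}

\emph{Step 3: the integrand.} Let $\sigma_j=(6(t-\tau_j))^{1/3}$, real on the segment and continued along the loop. Call a term \emph{negligible} if its contribution to \eqref{eq:period} is $O(\eps^{11/3})$. Terms of size $O(\eps^{8/3})$ are negligible. So are constant multiples of
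\begin{equation}\label{eq:exact}
\sigma_j^3\sigma_k^4,\qquad\sigma_j\sigma_k^6,\qquad\sigma_k^4,\qquad\sigma_j\sigma_k^3 .
\end{equation}
Indeed, each of these is a polynomial in $t$ times a power of a single $\sigma$. It has a primitive that is a polynomial in that $\sigma$, so its two integrals are equal.

We have $|w_j|\leq\eps$. At $w_j=0$, Kepler's equation reads $6G_3=\sigma_j^3$. So $s_j=\sigma_j+O(\sigma_j^3)$ is an odd holomorphic function of $\sigma_j$, and $R_j$ is $\sigma_j^2$ times a unit. The first $w_j$-derivatives of $s_j$ and $R_j$ vanish there, since $U$ depends on $w_j$ only through $w_j\cdot w_j$. We now take the components of $X_{jk}$ in turn.

The $\tau_j$, $w_j$ and $\eta$ components are $O(\eps^{8/3})$ by \eqref{eq:orders}.

The $\theta_j$ component has $w$-derivatives of size $O(\eps^2)$, so we may set $w=0$. It is then $\sigma_j^3\sigma_k^4$ times a holomorphic function of $(t,\sigma_j,\sigma_k)$. This is a constant multiple of $\sigma_j^3\sigma_k^4$ plus $O(\eps^{8/3})$, and is negligible.

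The $h_j$ component is $I_j^{-1}\dot Q_j\cdot\nabla_{Q_j}K_{jk}$, which we expand in $w=(w_j,w_k)$. Its second $w$-derivatives are $O(\eps^{4/3}|\sigma_j|^{-1})$. So the Taylor remainder after the linear terms has integral $O(\eps^2\eps^{4/3}\eps^{2/3})$, and is negligible. The linear terms are $w_j\sigma_k^4$ and $w_k\sigma_j\sigma_k^3$ times holomorphic functions of $(t,\sigma_j,\sigma_k)$. Replacing these functions by their values at the origin costs $O(\eps^{8/3})$ and leaves terms from \eqref{eq:exact}.

At $w=0$, $Q_j=-G_2e_j=-\frac12\sigma_j^2e_j+\dots$ is even in $\sigma_j$, and $\dot Q_j=-2\sigma_j^{-1}e_j+\dots$ is odd. So the $h_j$ component is $\sigma_j\sigma_k^4$ times a holomorphic function of $(t,\sigma_j^2,\sigma_k^2)$. By \eqref{eq:Kjk} it equals
\[ \tfrac18I_kb_{jk}(\zeta)\,\sigma_j\sigma_k^4+a\,\sigma_j^3\sigma_k^4+a'\sigma_j\sigma_k^6+O(\eps^{8/3}), \]
with $a,a'$ independent of $t$. All terms but the first are negligible.

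\emph{Step 4: the remaining integral.} If $\tau_j=\tau_k$, the two integrals of $\sigma_j\sigma_k^4$ are equal. Otherwise, let $J$ be the integral of the real branch of $\sigma_j\sigma_k^4$ over the interval between $\tau_j$ and $\tau_k$, taken from left to right:
\[ J=6^{5/3}\,\mathrm B\big(\tfrac43,\tfrac73\big)\sgn(\tau_k-\tau_j)\,|\tau_k-\tau_j|^{8/3}. \]
Collapse the loop onto the real axis. It runs from $-\eps$ to this interval, crosses the interval forwards, backwards and forwards again, and goes on to $\eps$. On the two outer pieces the integrand takes its real value. On the three crossings the real value is multiplied by $\omega^{-1}$, $1$ and $\omega$ respectively, where $\omega=e^{2\pi i/3}$. The crossings thus contribute $(\omega^{-1}-1+\omega)J=-2J$, whereas the real path contributes $J$. The difference is $3J$. Substituting in \eqref{eq:period} gives \eqref{eq:goal}.
\end{proof}

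The last ingredient is that the couplings vanish only to first order.

\begin{lemma}\label{lem:b}
For $d=1$, $b_{jk}$ never vanishes. For $d\geq2$, zero is a regular value of $b_{jk}$ as a function of the unit vectors $(e_j,e_k)$.
\end{lemma}
\begin{proof}
Let $\hat x$ be the direction of $x_j-x_k$. Write $e_j=a\hat x+u$ and $e_k=a'\hat x+v$, with $u,v\perp\hat x$. Differentiation gives $b_{jk}=3|x_j-x_k|^{-5}g$, where
\[ g=8a^2a'^2-4a'^2|u|^2-4a^2|v|^2-16aa'\,u\cdot v+|u|^2|v|^2+2(u\cdot v)^2 . \]
For $d=1$, $g=8$. For $d\geq2$, suppose that $g$ has a critical zero on the product of the unit spheres. As $g$ is homogeneous in $e_j$ and in $e_k$, its full gradient vanishes there.

If $a=0$, then $\partial_{a'}g=-8a'=0$, and so $g\geq|u|^2|v|^2=1$, a contradiction. The case $a'=0$ is symmetric. Otherwise rescale so that $a=a'=1$, and put $P=u\cdot v$. The equations $\partial_ag=\partial_{a'}g=0$ give $|u|^2=|v|^2=2-2P$. In particular $u\neq0$. The equation $\nabla_ug=0$ becomes $(1+P)u=(P-4)v$. Hence $|1+P|=|P-4|$, so $P=\frac32$ and $|u|^2=-1$, which is absurd.
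\end{proof}

\begin{thm}\label{thm:main}
Consider any simultaneous collision of $\ell\geq2$ binaries in the $n$-body problem in $\R^d$, for any $n\geq 2\ell$, any $d\geq1$ and any positive masses.
\begin{enumerate}[(i)]
\item The collision is $C^{8/3}$-regularisable.
\item The block map has exponent $8/3$ at the collision orbit if some coupling $b_{jk}$ is non-zero. If all the couplings vanish, it has exponent $11/3$.
\item For $\alpha>8/3$, the block map is not $C^\alpha$ in any neighbourhood of the collision orbit.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Theorem \ref{thm:upper} and \eqref{eq:block}.

(ii) By \eqref{eq:block}, it suffices to find the exponent of $f=\Pi_{\rm out}\circ F$ at $p^*$. Extend $\Pi_{\rm out}$ holomorphically, and put $g=\Pi_{\rm out}\circ\Fan$.

We first check that the projection does not remove the singular term. The kernel of $D\Pi_{\rm out}$ at $F(p^*)$ is spanned by Newton's vector field $V$, written in the chart $z$ at the fixed time $T$. The field $V-X$ has $\tau_j$ components $-1$, its $\eta$ component is the generator of $\Phi_t$, and its other components vanish. So $V$ is bounded independently of $T$, and its $\tau_j$ components are close to $-1$. On the other hand $\Delta$ has no $\tau_j$ components. For small $T$, the distance from $\mathsf M\Delta$ to the complex line through $V$ is therefore at least $c|\Delta|$. Proposition \ref{prop:expansion} now gives, for $\zeta$ near $z^*$,
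\begin{equation}\label{eq:twosided}
c|\Delta(\zeta)|-C\delta^{11/3}\leq|f(p)-g(p)|\leq C|\Delta(\zeta)|+C\delta^{11/3}.
\end{equation}
Let $r=|p-p^*|\asymp|\zeta-z^*|$, so that $\delta=O(r)$.

Suppose that some coupling is non-zero, say $b_{12}(z^*)\neq0$. Then $f-g=O(r^{8/3})$. Let $\zeta$ differ from $z^*$ only in $\tau_1$. Then $|\Delta^{h_2}|=c_0I_1|b_{12}||\tau_1|^{8/3}$, so $|f-g|\geq cr^{8/3}$ at these points.

Suppose instead that all the couplings vanish at $z^*$. Then $b_{jk}(\zeta)=O(r)$, and so $f-g=O(r^{11/3})$. By Lemma \ref{lem:b}, we can move $(\theta_1,\theta_2)$ by any small distance $\lambda$ so that $|b_{12}|\geq c\lambda$. Also set $\tau_1=a\lambda$, and leave the other elements unchanged. Then \eqref{eq:twosided} gives
\[ |f-g|\geq(ca^{8/3}-Ca^{11/3})\lambda^{11/3}. \]
For a small fixed $a>0$, this is at least a positive multiple of $r^{11/3}$.

Let $\alpha=8/3$ in the first case and $\alpha=11/3$ in the second. We have shown that $f-g$ is $O(r^\alpha)$ but not $o(r^\alpha)$. Since $g$ is analytic, the real part of a Taylor polynomial of $g$ approximates $f$ to $O(r^\alpha)$. Suppose that some polynomial $P$ satisfied $f-P=o(r^\alpha)$. Then $g-P$ would be analytic and $O(r^\alpha)$, hence $o(r^\alpha)$ because $\alpha$ is not an integer. This would give $f-g=o(r^\alpha)$, a contradiction.

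(iii) Every $\zeta$ near $z^*$ with $\delta=0$ labels a collision orbit. By Lemma \ref{lem:b}, there are such $\zeta$ arbitrarily close to $z^*$ with $b_{12}(\zeta)\neq0$. By (ii) applied to these orbits, $\pib$ has exponent $8/3$ at each of them.
\end{proof}

\begin{remark}
The exponent $11/3$ occurs for every $\ell\geq2$ and $d\geq2$. By Theorem \ref{thm:C0}, all collision data $z^*$ are realised by collision orbits. Take all $e_j$ equal to one vector $e$, and place the centres on a line with direction $\hat x$. Then $b_{jk}=24P_4(e\cdot\hat x)|x_j-x_k|^{-5}$, where $P_4$ is the Legendre polynomial. All the couplings vanish when $e\cdot\hat x$ is a root of $P_4$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} also holds within each energy level. The energy is $\sum I_jh_j+\frac12\dot x\cdot\mathsf m\dot x-K$, and at the test points used in (ii) it differs from that of the collision orbit by $O(r^{4/3})$. A change in $h_1$ of this size restores it, and alters neither $\Delta$ nor $\delta$. The collision orbits used in (iii) already have the same energy.
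\end{remark}

\section{Concluding Remarks}

The $C^{8/3}$ law has been shown to hold for every simultaneous binary collision of the Newtonian $n$-body problem. The local statement has a global consequence. Take a solution on a compact time interval, free of collisions at its ends, whose singularities are finitely many binary or simultaneous binary collisions. Near this solution the regularised time map is a composition of analytic maps and passage maps, so it is $C^{8/3}$.

Formula \eqref{eq:Delta} gives the exponent a direct physical meaning.
\begin{itemize}
\item A binary has no dipole moment about its centre of mass. Its quadrupole moment behaves like $|t-\tau_j|^{4/3}$ at collision.
\item The energy passed from one binary to another is the time integral of one quadrupole moment against the derivative of the other. Its singular part therefore has degree $\frac43+\frac43$ in the delay $\tau_k-\tau_j$.
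\end{itemize}
The exchange is conservative, as $\sum_jI_j\Delta^{h_j}=0$. To leading order it is a sum over pairs of binaries, and it does not involve the bodies that are not colliding. For four collinear bodies, it comes from the coupling term whose role was identified in \cite{MS99,DDcollinear}.

We have not determined the expansion of the block map beyond order $11/3$. In particular, it would be interesting to know whether the logarithmic terms permitted by the Dulac series of \cite{DDcollinear} actually occur.

\end{document}
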